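\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{[}{]}{,}{a}{}{,}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Gl}{\mathcal G}
\newcommand{\Lx}{\mathcal L}
\newcommand{\Pb}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\Spc}{\mathcal S}
\newcommand{\Trb}{\mathsf{Trb}}
\newcommand{\FibCat}{\mathsf{FibCat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Map}{\operatorname{Map}}
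\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\from}{\colon}
\newcommand{\fto}{\twoheadrightarrow}
\newcommand{\defterm}[1]{\textbf{#1}}

\title{The Fibration Category of Tribes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that Joyal's tribes form a fibration category, with the weak
  equivalences and fibrations of Kapulkin and Szumi{\l}o, and that every
  fibration category admits a natural exact weak equivalence to a tribe. In
  particular a tribe has a path object even when it carries no semisimplicial or
  semicubical enrichment. The proof combines a gluing construction with a
  resolution of the hom-sets of a fibration category that preserves pullbacks
  along fibrations strictly.
\end{abstract}

\tableofcontents

\section{Introduction}

The fibration categories of \citet{brown} are a standard way of presenting
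homotopy theories with finite limits, and \citet{szumilo} showed that they
themselves form a fibration category $\FibCat$. Those that come from dependent
type theory have additional lifting properties, axiomatized by \citet{joyal}
under the name of tribes; see \citet{shulman15} for a closely related notion. One
would like the category $\Trb$ of tribes to be a fibration category too, so that
models of type theory can be compared by the same methods. Classes of fibrations
between tribes have been defined by Joyal and by \citet{ks}, and the question is
whether the axioms hold.

The obstacle is the path object. For a tribe $\T$, the fibrations
$z\fto x_0\times x_1$ whose two components are weak equivalences form a tribe
over $\T\times\T$. But a lift of the diagonal to this tribe is a choice of path
objects in $\T$ that is functorial and preserves pullbacks, and the axioms
provide no such choice.

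\citet{ks} met this difficulty in proving that $\Trb\to\FibCat$ is a Dwyer--Kan
equivalence. In their introduction they name two direct approaches, and leave
both aside: to associate a tribe to a fibration category in a strictly functorial
way, and to make $\Trb$ a fibration category. They work with semisimplicially
enriched tribes, where the missing choice is part of the structure.
\citet{cherradi-a} uses semicubical tribes for the same reason.

We carry out both direct approaches. The enriched replacements map \emph{to} a
given tribe, whereas factoring the diagonal requires a homomorphism \emph{out of}
it, which has to respect all its equations and all its pullbacks along
fibrations. In section~\ref{sec:res} we obtain functors of this kind, with values
in Kan complexes, by resolving the representables inside the category of left
exact functors. Only cells for acyclic fibrations are attached, and horn fillers
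turn out to come for free. In section~\ref{sec:weak} the bar resolution turns
these functors into an exact functor to a tribe of presheaves.

Section~\ref{sec:glue} recalls the fibrations of tribes and shows that gluing
produces them. In section~\ref{sec:fact} we deduce that every exact functor from
a fibration category to a tribe is a weak equivalence followed by a fibration of
tribes. It follows in section~\ref{sec:fibcat} that $\Trb$ is a fibration
category (theorem~\ref{thm:main}), and in section~\ref{sec:free} that
$\Trb\to\FibCat$ has a homotopy inverse (theorem~\ref{thm:inverse}). The
fibrations here are those of Kapulkin and Szumi{\l}o. The appendix shows that the
theorem fails for Joyal's larger class. We make no claim about tribes with
dependent products, which our functors need not preserve up to isomorphism.

Several of the ingredients have precedents. Resolutions by pro-objects go back to
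\citet{bs} and \citet{bhh}. \citet{bocquet} completes models of homotopy type
theory by freely adding cubical fillers for contractible types, which is close in
spirit to section~\ref{sec:res}. Simplicial presheaves on a fibration category
are used by \citet{cisinski-k} and \citet{ks}, and \citet{cherradi-b} studies the
approximation of $\infty$-functors by exact functors. The gluing of tribes is due
to \citet{shulman15}.

\section{Resolution of Hom-Sets}
\label{sec:res}

We replace each representable functor on a fibration category by an exact functor
to Kan complexes, and identify the result with the mapping space.

\subsection{Fibration Categories and Tribes}

We follow the conventions of \citet[\S2]{ks}. Consider a category with a terminal
object and a subcategory of \emph{fibrations}, written $\fto$, such that all maps
to a terminal object are fibrations, and pullbacks of fibrations exist and are
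fibrations.

It is a \defterm{fibration category} if it also has a subcategory of weak
equivalences satisfying 2-out-of-6, such that acyclic fibrations are stable under
pullback and every map is a weak equivalence followed by a fibration. It is a
\defterm{tribe} if every map is an anodyne map followed by a fibration, and
anodyne maps are stable under pullback along fibrations. Here \emph{anodyne}
means having the left lifting property against all fibrations.

A functor is \defterm{left exact} if it preserves terminal objects and pullbacks
along fibrations. It is \defterm{exact} if it also preserves fibrations and
acyclic fibrations, and hence weak equivalences. A \defterm{homomorphism} of
tribes is a left exact functor preserving fibrations and anodyne maps. Small
fibration categories with exact functors form $\FibCat$, and small tribes with
homomorphisms form $\Trb$. In both, a \defterm{weak equivalence} is a functor
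that induces an equivalence of homotopy categories.

We use the following known facts. In a fibration category $\Cc$, every morphism
of $\Ho\Cc$ is a fraction $fw^{-1}$ \citep{brown}, and a map that is invertible
in $\Ho\Cc$ is a weak equivalence \citep[Theorem~7.2.7]{rb}. Pullbacks along
fibrations are invariant under weak equivalences of cospans; this is the gluing
lemma \citep[Lemma~1.4.1]{rb}.

A tribe $\T$ is a fibration category with the homotopy equivalences as weak
equivalences, and $\Ho\T$ is the quotient of $\T$ by homotopy. Anodyne maps are
weak equivalences and have retractions, acyclic fibrations have sections, and
homomorphisms are exact \citep[\S2]{ks}. We also need the approximation theorem
of \citet{cisinski-d}, in the form stated in \citep[\S2]{ks}.

\begin{thm}[Cisinski]\label{thm:app}
  An exact functor $u\from\Cc\to\D$ is a weak equivalence if and only if
  \begin{enumerate}
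  \item[(A1)] it reflects weak equivalences, and
  \item[(A2)] for every $g\from x\to ub$ there are $f\from a\to b$ and weak
    equivalences $v\from x'\to x$, $w\from x'\to ua$ with $gv=(uf)w$.
  \end{enumerate}
\end{thm}

\begin{lem}\label{lem:basic}
  \begin{enumerate}
  \item Suppose that a category with fibrations as above has a class of maps
    that lift against fibrations and are closed under retracts and under
    pullback along fibrations. If every map is a member of this class followed
    by a fibration, then the category is a tribe and the class is that of the
    anodyne maps.
  \item Let $W$ be a class of maps in a tribe that contains the weak equivalences
    and satisfies 2-out-of-3. If every fibration in $W$ has a section, then $W$
    is the class of weak equivalences.
  \item In a tribe, if $p$ is a fibration and $pv$ is homotopic to $g$, then $v$
    is homotopic to some $v'$ with $pv'=g$.
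  \end{enumerate}
\end{lem}
\begin{proof}
  The first part is the retract argument.

  For the second, write $f\in W$ as $pi$ with $i$ anodyne and $p$ a fibration.
  Then $p\in W$ has a section $s$, and $i$ has a retraction $r$. The map $g=rs$
  is right inverse to $f$ in the homotopy category, so $g\in W$. Hence $g$ has a
  right inverse there as well, and $f$ is invertible.

  For the third, let $p\from x\fto y$ and let $Py$ be a path object. The map
  $x\to x\times_yPy$ is anodyne, so it has a retraction $\tau$ lying over the
  other end of the path. Put $v'=\tau(v,h)$, where $h$ is the given homotopy.
  Both $\tau$ and the projection to $x$ are retractions of the same weak
  equivalence, so $v'$ is homotopic to $v$.
\end{proof}

\subsection{Left Exact Functors}

Fix a small fibration category $\Cc$, and let $\Lx$ be the category of left exact
functors $\Cc\to\Set$. It is locally finitely presentable, and its limits and
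filtered colimits are computed pointwise \citep{ar}. The functors $R_a=\Cc(a,-)$
are finitely presentable objects of $\Lx$. By the Yoneda lemma, $a\mapsto R_a$
takes pullbacks along fibrations to pushouts in $\Lx$.

A simplicial object of $\Lx$ is the same as a left exact functor $\Cc\to\sSet$.
We call it exact if it takes fibrations to Kan fibrations and acyclic fibrations
to trivial Kan fibrations. For a simplicial set $K$, let $K\otimes R_x$ be the
simplicial object whose $m$-th term is the coproduct in $\Lx$ of $K_m$ copies of
$R_x$. Maps $K\otimes R_x\to F$ correspond to maps $K\to F(x)$. For every acyclic
fibration $x\fto y$ and every $n\geq0$ we have a map
\begin{equation}\label{eq:cells}
  (\partial\Delta^n\otimes R_x)\sqcup_{\partial\Delta^n\otimes R_y}
  (\Delta^n\otimes R_y)\longrightarrow\Delta^n\otimes R_x\,.
\end{equation}

\begin{defn}\label{defn:res}
  Let $H\from\Cc\to\sSet$ be exact, and let $R_a\to H$ be a map, with $R_a$
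  regarded as a constant simplicial object. The \defterm{resolution of $a$ over
  $H$} is the factorization
  \[
    R_a\longrightarrow F\longrightarrow H
  \]
  given by the small object argument for the maps \eqref{eq:cells}. It is
  functorial in the arrow $R_a\to H$.
\end{defn}

By construction, for every acyclic fibration $x\fto y$ the map
\begin{equation}\label{eq:gap}
  F(x)\longrightarrow F(y)\times_{H(y)}H(x)
\end{equation}
is a trivial Kan fibration. Hence so is $F(x)\to F(y)$.

\begin{lem}\label{lem:filtered}
  For every $m$, the object $R_a\to F_m$ of $R_a/\Lx$ is a filtered colimit of
  objects $R_a\to R_{a'}$ induced by weak equivalences $a'\to a$.
\end{lem}
\begin{proof}
  These objects $R_{a'}$ are finitely presentable in the locally finitely
  presentable category $R_a/\Lx$. So an object is a filtered colimit of them
  exactly when every map to it from a finitely presentable object factors through
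  one of them. The class of such objects is therefore closed under filtered
  colimits, and it contains $R_a$.

  It is also closed under pushout along $R_y\to R_x$ for an acyclic fibration
  $x\fto y$. Indeed, an attaching map $R_y\to\operatorname{colim}_iR_{a_i}$
  factors through some stage $i_0$. Indexing over the stages under $i_0$, the
  pushout is $\operatorname{colim}_iR_{a_i\times_yx}$, and each
  $a_i\times_yx\to a_i$ is an acyclic fibration.

  In degree $m$ the map \eqref{eq:cells} is a coproduct of identities and copies
  of $R_y\to R_x$. So $R_a\to F_m$ is a transfinite composite of such pushouts.
\end{proof}

\subsection{Horn Fillers}
\label{sec:horns}

Let $e$ be the vertex of $F(a)$ given by $\id_a$. For an object $x\to a$ of
$\Cc/a$, let $E(x)$ be the fibre of $F(x)\to F(a)$ over $e$. The functor $E$
preserves pullbacks along fibrations and takes acyclic fibrations to trivial Kan
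fibrations. Also $E(a)$ is a point, and $E(a\times y)=F(y)$.

\begin{defn}
  A \defterm{chart} of $x\to a$ is a fibration $b\fto x$ such that the composite
  $b\to a$ is a weak equivalence. A simplicial set $K$ is \defterm{tame} if, for
  all $x\to a$, every map $K\to E(x)$ lifts to $E(b)$ for some chart $b$ of $x$.
\end{defn}

\begin{lem}\label{lem:tame}
  Simplices and horns are tame.
\end{lem}
\begin{proof}
  By lemma~\ref{lem:filtered}, an $n$-simplex of $E(x)$ is represented by a map
  $f\from a'\to x$ at some stage $w\from a'\to a$ of the colimit $F_n$. The
  simplex lies over $e$, so after passing to a later stage the composite
  $a'\to x\to a$ equals $w$. The structure map $R_{a'}\to F_n$ is then an
  $n$-simplex of $E(a')$ lifting the given one. Factoring $f$ as a weak
  equivalence followed by a fibration gives a chart. So $\Delta^n$ is tame.

  Next let $K=K_1\cup K_2$, and suppose that $K_1$, $K_2$ and $K_0=K_1\cap K_2$
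  are tame. Given $K\to E(x)$, choose lifts $K_i\to E(b_i)$ to charts for
  $i=1,2$. Together they define a map $K_0\to E(b_1\times_xb_2)$, which lifts to
  a chart $b_0\fto b_1\times_xb_2$. Each $b_0\to b_i$ is a fibration, and is
  acyclic by 2-out-of-3. Hence $E(b_0)\to E(b_i)$ is a trivial Kan fibration, and
  $K_0\to E(b_0)$ extends to a lift of $K_i\to E(b_i)$. The two extensions glue
  to a lift $K\to E(b_0)$, and $b_0$ is a chart of $x$. So $K$ is tame.

  By induction on $r\geq1$, a union of $r$ faces of $\Delta^n$ that all contain a
  fixed vertex is tame: the last face meets the union of the others in a union of
  $r-1$ such faces. Horns are of this form.
\end{proof}

\begin{lem}\label{lem:kan}
  For every fibration $x\fto y$, the map \eqref{eq:gap} is a Kan fibration. In
  particular $F$ is exact.
\end{lem}
\begin{proof}
  Let $\Lambda\subset\Delta^n$ be a horn, and let
  \[
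    \lambda\from\Lambda\to F(x),\qquad
    \delta\from\Delta^n\to F(y),\qquad
    \varepsilon\from\Delta^n\to H(x)
  \]
  be a lifting problem. Since $F(y)=E(a\times y)$, we can lift $\delta$ to
  $\delta'\from\Delta^n\to E(b)$ for a chart $b$ of $a\times y$. Put
  $x'=b\times_yx$, regarded over $a$ through $b$. The pair
  $(\delta'|_\Lambda,\lambda)$ maps $\Lambda$ to $E(x')$, and lifts to
  $\lambda'\from\Lambda\to E(c)$ for a chart $c$ of $x'$. The composite
  $c\fto x'\fto b$ is acyclic by 2-out-of-3.

  The image of $\delta'$ in $H(b)$ and the simplex $\varepsilon$ define a simplex
  of $H(x')$. Since $H(c)\to H(x')$ is a Kan fibration, this simplex lifts to
  $\varepsilon'\from\Delta^n\to H(c)$ extending the image of $\lambda'$. Now
  $(\lambda',\delta',\varepsilon')$ is a lifting problem for the trivial Kan
  fibration $F(c)\to F(b)\times_{H(b)}H(c)$. The image in $F(x)$ of a solution
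  solves the original problem.
\end{proof}

\subsection{Mapping Spaces}

Suppose now that we are given exact functors $H_a$ and maps $R_a\to H_a$,
functorially in $a\in\Cc^\op$. We may for instance take every $H_a$ terminal. The
resolutions $F_a$ are then functorial in $a$. We obtain simplicial presheaves $Gx$
on $\Cc$, and natural maps from the representable presheaves $h_x=\Cc(-,x)$:
\[
  (Gx)(a)=F_a(x),\qquad h_x\to Gx\,.
\]
Let $\ell\from\Cc\to\Cc_\infty$ be the $\infty$-categorical localization at the
weak equivalences, and let $\Spc$ be the $\infty$-category of spaces. Recall that
diagrams of simplicial sets present diagrams in $\Spc$
\citep[Proposition~4.2.4.4]{lurie}.

\begin{lem}\label{lem:map}
  The functors $\Cc^\op\times\Cc\to\Spc$ sending $(a,x)$ to $F_a(x)$ and to
  $\Map_{\Cc_\infty}(\ell a,\ell x)$ are equivalent under $\Cc(a,x)$.
\end{lem}
\begin{proof}
  Restriction along $\ell$ identifies $\Fun(\Cc_\infty,\Spc)$ with the reflective
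  subcategory of $\Fun(\Cc,\Spc)$ of functors that invert weak equivalences. By
  the Yoneda lemma, $R_a\to\Map(\ell a,\ell-)$ is a reflection into it, and the
  reflector inverts $R_a\to R_{a'}$ for every weak equivalence $a'\to a$.

  Filtered colimits of sets are colimits in $\Spc$, and a simplicial set is the
  colimit of its sets of simplices. In both cases the indexing category is weakly
  contractible. So by lemma~\ref{lem:filtered} the reflector inverts
  $R_a\to F_a$. The functor $F_a$ is exact, so it inverts weak equivalences, and
  $R_a\to F_a$ is a reflection too.

  Reflections of $\Cc^\op$-indexed diagrams are computed pointwise. The two
  functors in the statement are therefore reflections of the same diagram
  $a\mapsto R_a$, and so are equivalent under it.
\end{proof}

\section{Weak Maps of Presheaves}
\label{sec:weak}

The functor $G$ takes fibrations to pointwise Kan fibrations. To land in a tribe
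we need fibrations of the injective model structure, whose cofibrations are the
monomorphisms and whose weak equivalences are pointwise. This model structure is
simplicial and proper \citep{heller}. We obtain injective fibrations by allowing
weak maps, that is, maps out of the bar resolution. The argument is well known;
compare \citet{dugger} and \citet[\S8]{shulman19}.

For a simplicial presheaf $A$ on $\Cc$, let $QA$ be the realization of the
simplicial object
\[
  [n]\longmapsto\coprod_{a_0\to\cdots\to a_n}h_{a_0}\times A(a_n)\,.
\]
The augmentation $QA\to A$ is a pointwise weak equivalence, since after
evaluation at an object there is an extra degeneracy. The functor $Q$ preserves
colimits and products with simplicial sets. It has the right adjoint
\[
  (VX)(a)=\Map(Qh_a,X)\,,
\]
and the augmentation induces a natural map $X\to VX$.

\begin{lem}\label{lem:bar}
  The functor $V$ takes pointwise Kan fibrations to injective fibrations. If $X$
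  is pointwise a Kan complex, then $X\to VX$ is a weak equivalence.
\end{lem}
\begin{proof}
  Let $A\subset B$. In the skeletal filtration, $QB$ is obtained from $QA$ by
  attaching, for each nondegenerate chain $a_0\to\cdots\to a_n$, the product of
  $h_{a_0}$ with the inclusion
  \[
    \partial\Delta^n\times B(a_n)\cup\Delta^n\times A(a_n)
    \subset\Delta^n\times B(a_n)\,.
  \]
  So $Q$ takes monomorphisms to projective cofibrations. It also preserves weak
  equivalences, and the first claim follows by adjunction. The second holds
  because $Qh_a\to h_a$ is a weak equivalence between projectively cofibrant
  presheaves.
\end{proof}

Call a presheaf \defterm{homotopical} if it takes weak equivalences of $\Cc$ to
weak equivalences.

\begin{thm}\label{thm:embed}
  The functor $Y=VG$ is an exact functor from $\Cc$ to the injectively fibrant
  simplicial presheaves on $\Cc$, with the following properties.
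  \begin{enumerate}
  \item It is fully faithful on homotopy categories, and the presheaves $Gx$ and
    $Yx$ are homotopical.
  \item If $Z$ is homotopical and injectively fibrant, then restriction along
    $h_x\to Yx$ is a weak equivalence $\Map(Yx,Z)\to Z(x)$.
  \item If $\Cc$ is a tribe, then $Y$ takes anodyne maps to acyclic
    monomorphisms.
  \end{enumerate}
\end{thm}
\begin{proof}
  Exactness follows from lemmas~\ref{lem:kan} and~\ref{lem:bar}, since $V$
  preserves limits. By lemma~\ref{lem:map}, both $G$ and $Y$ present the
  composite of $\ell$, the Yoneda embedding of $\Cc_\infty$, and restriction
  along $\ell$. The last two functors are fully faithful, which gives (1). By the
  same lemma, $h_x\to Yx$ is the reflection of $h_x$ into homotopical presheaves,
  which gives (2). For (3), an anodyne map is a weak equivalence with a
  retraction, and $Y$ preserves both properties.
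\end{proof}

\begin{rem}\label{rem:small}
  Any set of injectively fibrant presheaves lies in a small full subcategory $\F$
  of such presheaves that contains a terminal object and is closed under chosen
  pullbacks along fibrations and chosen factorizations into an acyclic
  monomorphism and a fibration. One closes up in countably many steps. By right
  properness and lemma~\ref{lem:basic}(1), $\F$ is a tribe whose anodyne maps are
  the acyclic monomorphisms. Its objects are fibrant and cofibrant, so its
  homotopies and weak equivalences are those of the model structure.
\end{rem}

\section{Gluing}
\label{sec:glue}

We recall the fibrations of tribes and describe the ones that will appear in our
factorizations.

\subsection{Fibrations of Tribes}

The following notion is that of \citet[Definition~4.3]{ks}. Its first three
conditions define the fibrations of $\FibCat$.

\begin{defn}\label{defn:fib}
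  A homomorphism $P\from\E\to\D$ is a \defterm{fibration of tribes} if it
  satisfies the following conditions, where $f\from a\to b$ is any map of $\E$.
  \begin{enumerate}
  \item[(L1)] Every isomorphism $Pa\to x$ lifts to an isomorphism with source $a$.
  \item[(L2)] Every factorization of $Pf$ as a weak equivalence followed by a
    fibration lifts to such a factorization of $f$.
  \item[(L3)] Suppose $(Pf)v=qt$, with $v$ an acyclic fibration, $t$ a weak
    equivalence and $q$ a fibration. Then $v,t,q$ lift to maps
    $\tilde v,\tilde t,\tilde q$ of the same kinds with
    $f\tilde v=\tilde q\tilde t$.
  \item[(L4)] Every factorization of $Pf$ as an anodyne map followed by a
    fibration lifts to such a factorization of $f$.
  \item[(L5)] For a commutative square in $\E$ from an anodyne map to a
    fibration, every diagonal filler of its image lifts to a diagonal filler.
  \item[(L6)] For an acyclic fibration $p\from c\fto b$ of $\E$, every lift of
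    $Pf$ through $Pp$ is the image of a lift of $f$ through $p$.
  \end{enumerate}
\end{defn}

\subsection{The Glued Tribe}

Let $N\from\T\to\F$ be an exact functor between tribes.

\begin{defn}\label{defn:glue}
  The \defterm{gluing} $\Gl$ of $N$ has as objects the pairs $(z,A)$ with
  $z\in\T$ and $A\in\F$, equipped with a fibration $A\fto Nz$. A morphism
  $(z,A)\to(z',A')$ is a pair of maps $\varphi\from z\to z'$ and
  $\psi\from A\to A'$ with $\psi$ lying over $N\varphi$. It is a fibration if
  $\varphi$ and the \defterm{matching map}
  \[
    m\from A\to A'\times_{Nz'}Nz
  \]
  are fibrations.
\end{defn}

\begin{lem}\label{lem:glue}
  The category $\Gl$ is a tribe whose anodyne maps and weak equivalences are the
  componentwise ones. The projections to $\T$ and $\F$ are homomorphisms, and
  $\Gl\to\T$ is a fibration of tribes.
\end{lem}
\begin{proof}
  Both components of a fibration are fibrations. Fibrations compose, and every
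  map to the terminal object $(1,N1)$ is one. The pullback of a fibration is
  formed componentwise; since $N$ is left exact, its matching map is a pullback
  of the original matching map.

  Take a square from a componentwise anodyne map to a fibration, and any filler
  of its image in $\T$. Completing that filler is a lifting problem in $\F$
  against the matching map, so it can be done.

  Take a morphism $(\varphi,\psi)\from(z,A)\to(z',A')$, and any factorization
  $z\to z''\fto z'$ of $\varphi$ whose second map is a fibration. Factor
  \[
    A\longrightarrow A''\fto A'\times_{Nz'}Nz''
  \]
  in $\F$, with the first map anodyne. Then $(z'',A'')\to(z',A')$ is a fibration.
  The map $(z,A)\to(z'',A'')$ is componentwise anodyne, or componentwise a weak
  equivalence, if $z\to z''$ is so.

  By lemma~\ref{lem:basic}(1), $\Gl$ is a tribe with componentwise anodyne maps.
  Both projections are then homomorphisms, and we have verified (L4) and (L5).

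  If both components of a fibration are acyclic, then so is its matching map, by
  2-out-of-3. Any lift through the first component can then be completed, using a
  section of the matching map. In particular such a fibration has a section. By
  lemma~\ref{lem:basic}(2) the weak equivalences are the componentwise ones, and
  we have verified (L2) and (L6).

  For (L3), an acyclic fibration $z_1\fto z$ lifts to the acyclic fibration
  $(z_1,A\times_{Nz}Nz_1)\to(z,A)$, and we apply (L2) to its composite with the
  given morphism. For (L1), compose $A\fto Nz$ with the image under $N$ of the
  given isomorphism.
\end{proof}

\section{Factorization of Exact Functors}
\label{sec:fact}

Let $u\from\Cc\to\T$ be an exact functor from a small fibration category to a
small tribe. We lift $u$ to a gluing, and show that the lift is a weak
equivalence onto its homotopy image.

First resolve the objects of $\T$ over the terminal functor, obtaining exact
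functors $F^\T_t\from\T\to\sSet$. Then resolve each $a\in\Cc$ over
$H_a=F^\T_{ua}\circ u$, using the map
\[
  R_a\to R_{ua}\circ u\to F^\T_{ua}\circ u\,.
\]
This gives $F_a$, $G$ and $Y$ as before. For $z\in\T$ define simplicial
presheaves on $\Cc$ by
\[
  (G'z)(a)=F^\T_{ua}(z),\qquad Nz=VG'z\,.
\]
The functor $N$ is exact by lemmas~\ref{lem:kan} and~\ref{lem:bar}. Each $Nz$ is
homotopical, by theorem~\ref{thm:embed}(1) for $\T$ and because $u$ preserves
weak equivalences. The maps $F_a\to H_a$ induce a natural transformation
$p\from Y\to Nu$.

Let $\F$ be a small tribe as in remark~\ref{rem:small} containing all $Yx$ and
$Nz$, and let $\Gl$ be the gluing of $N\from\T\to\F$.

\begin{lem}\label{lem:j}
  The assignment $jx=(ux,\ p_x\from Yx\to Nux)$ is an exact functor
  $j\from\Cc\to\Gl$ that reflects weak equivalences. If $\Cc$ is a tribe and $u$
  is a homomorphism, then $j$ is a homomorphism.
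\end{lem}
\begin{proof}
  For a fibration $x\fto y$, the map $Yx\to Yy\times_{Nuy}Nux$ is the image under
  $V$ of the map whose components are \eqref{eq:gap}. By lemmas~\ref{lem:kan}
  and~\ref{lem:bar} it is an injective fibration. Taking $y$ terminal shows that
  $jx$ is an object of $\Gl$, and the general case shows that $j$ preserves
  fibrations. The other preservation properties are checked componentwise, by
  lemma~\ref{lem:glue} and theorem~\ref{thm:embed}. Finally, $Y$ reflects weak
  equivalences by theorem~\ref{thm:embed}(1), so $j$ does.
\end{proof}

\begin{lem}\label{lem:section}
  A fibration $(z,A)\fto jx$ in $\Gl$ has a section as soon as $A\to Yx$ has one.
\end{lem}
\begin{proof}
  Let $s$ be a section of $A\to Yx$. Its composite $\bar s\from Yx\to Nz$ is a
  vertex of the Kan complex $L$ of lifts of $p_x$ through $Nz\fto Nux$. Each
  section $t$ of $z\fto ux$ also gives a vertex $(Nt)p_x$ of $L$. We claim that
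  every component of $L$ contains a vertex of this form.

  By theorem~\ref{thm:embed}(2) and lemma~\ref{lem:bar} we have weak equivalences
  \[
    \Map(Yx,Nz)\longrightarrow(Nz)(x)\longleftarrow F^\T_{ux}(z)\,,
  \]
  natural in $z$. All three functors take $z\fto ux$ to a Kan fibration. For the
  object $ux$ itself, the vertex $p_x$ on the left and the vertex $e$ on the
  right have the same image in the middle. So the fibres over these vertices are
  weakly equivalent. They are $L$ on the left and, on the right, the complex
  $E(z)$ of section~\ref{sec:horns} for the resolution $F^\T_{ux}$. The vertex
  $(Nt)p_x$ corresponds to the image of $e$ under $t$.

  By lemma~\ref{lem:tame}, any vertex of $E(z)$ comes from $E(b)$ for a chart
  $b\fto z$. The composite $b\to ux$ is an acyclic fibration. Thus $E(b)$ is
  contractible and, since $\T$ is a tribe, $b\to ux$ has a section. Its composite
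  with $b\to z$ is a section $t$ whose vertex lies in the given component. This
  proves the claim.

  We therefore have a section $t$ and a homotopy $Yx\times\Delta^1\to Nz$ over
  $Nux$ from $\bar s$ to $(Nt)p_x$. Regard it as a homotopy of sections of
  $Yx\times_{Nux}Nz\to Yx$, and lift it through the matching map, starting at
  $s$. At the other end we obtain a section $s'$ of $A\to Yx$ lying over
  $(Nt)p_x$. The pair $(t,s')$ is the required section.
\end{proof}

\begin{lem}\label{lem:full}
  The functor $\Ho j$ is full.
\end{lem}
\begin{proof}
  Since $\Gl$ is a tribe, a morphism $jx\to jy$ of $\Ho\Gl$ is represented by a
  morphism $\alpha$ of $\Gl$. By theorem~\ref{thm:embed}(1) there are a weak
  equivalence $w\from x'\to x$ and a map $f\from x'\to y$ such that the
  $\F$-components of $\alpha\circ jw$ and $jf$ are homotopic.

  Choose a path object of $jy$ in $\Gl$, and pull it back along
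  $(\alpha\circ jw,jf)$ to a fibration over $jx'$. The $\F$-component of the path
  object is a path object of $Yy$, so the $\F$-component of this fibration has a
  section. By lemma~\ref{lem:section} the fibration itself has a section. This is
  a homotopy from $\alpha\circ jw$ to $jf$, so $\alpha$ is the image of
  $fw^{-1}$.
\end{proof}

Let $\B\subset\Gl$ be the full subcategory of objects that are isomorphic in
$\Ho\Gl$ to some $jx$.

\begin{lem}\label{lem:over}
  For $g\in\B$ and a map $g\to jy$, there are a fibration $x\fto y$ in $\Cc$ and
  a weak equivalence $g\to jx$ over $jy$.
\end{lem}
\begin{proof}
  By lemma~\ref{lem:full} and the description of $\Ho\Cc$ by fractions, the given
  map is homotopic to $(jf)v$ for some $f\from x\to y$ and some weak equivalence
  $v\from g\to jx$. Factoring $f$, we may assume it is a fibration. Now apply
  lemma~\ref{lem:basic}(3).
\end{proof}

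\begin{thm}\label{thm:fact}
  Every exact functor $u\from\Cc\to\T$ from a small fibration category to a small
  tribe factors as
  \[
    \Cc\xrightarrow{\ j\ }\B\longrightarrow\T\,,
  \]
  where $\B$ is a small tribe, $j$ is an exact weak equivalence, and $\B\to\T$ is
  a fibration of tribes. If $u$ is a homomorphism of tribes, then so is $j$.
\end{thm}
\begin{proof}
  The subcategory $\B$ contains the terminal objects of $\Gl$. It is closed under
  pullbacks along fibrations: given $g_1\to g_0\twoheadleftarrow g_2$ in $\B$,
  choose a weak equivalence $g_0\to jy$, and apply lemma~\ref{lem:over} to obtain
  fibrations $x_i\fto y$ and weak equivalences $g_i\to jx_i$ over $jy$. By the
  gluing lemma, $g_1\times_{g_0}g_2$ is weakly equivalent to
  $j(x_1\times_yx_2)$.

  By its definition, $\B$ is also closed under factorizations into an anodyne map
  and a fibration. So it is a tribe by lemma~\ref{lem:basic}(1), with the anodyne
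  maps, homotopies and weak equivalences of $\Gl$. Every object produced by
  (L1)--(L4) is weakly equivalent to one of the given objects. Hence $\B\to\T$ is
  a fibration of tribes by lemma~\ref{lem:glue}.

  The functor $j\from\Cc\to\B$ satisfies (A1) by lemma~\ref{lem:j} and (A2) by
  lemma~\ref{lem:over}, so it is a weak equivalence. The last statement is part
  of lemma~\ref{lem:j}.
\end{proof}

\begin{cor}
  Every small tribe $\T$ has a path object: the diagonal $\T\to\T\times\T$
  factors in $\Trb$ as a weak equivalence followed by a fibration of tribes.\qed
\end{cor}

\section{The Fibration Category of Tribes}
\label{sec:fibcat}

The remaining axioms concern pullbacks. The arguments follow those of
\citet{szumilo} and \citet[\S4]{ks}, and we give them to show that they need no
enrichment.

\begin{lem}\label{lem:pullback}
  The pullback of a fibration of tribes $P\from\E\to\D$ along a homomorphism
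  $u\from\A\to\D$ exists in $\Trb$ and is a fibration of tribes. Its weak
  equivalences are the componentwise ones.
\end{lem}
\begin{proof}
  Let $\Pb=\A\times_\D\E$ be the pullback of categories, with componentwise
  fibrations. To construct a terminal object, or a pullback along a fibration,
  form it in $\A$ and in $\E$. The two images in $\D$ are canonically isomorphic,
  and by (L1) we can modify the second so that they are equal.

  A componentwise anodyne map lifts against a fibration: choose a filler in $\A$
  and apply (L5) to its image. Likewise every map factors, by a choice in $\A$
  and (L4). By lemma~\ref{lem:basic}(1), $\Pb$ is a tribe with componentwise
  anodyne maps. A functor from a tribe to $\Pb$ is therefore a homomorphism
  exactly when both its components are, and $\Pb$ is the pullback in $\Trb$.

  A componentwise acyclic fibration has a section, by a choice in $\A$ and (L6).
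  By lemma~\ref{lem:basic}(2) the weak equivalences of $\Pb$ are componentwise.
  All the classes of maps in definition~\ref{defn:fib} are now componentwise, so
  each of (L1)--(L6) passes from $P$ to $\Pb\to\A$.
\end{proof}

\begin{lem}\label{lem:acyclic}
  If in addition $P$ is a weak equivalence, then so is $\Pb\to\A$.
\end{lem}
\begin{proof}
  We first show that every fibration $q\from x\fto Pb$ is the image of a
  fibration with target $b$. By (A2) there are $f\from a\to b$ and weak
  equivalences $t\from x'\to x$, $v\from x'\to Pa$ with $qt=(Pf)v$. Factor
  $x'\to Pa\times_{Pb}x$ as a weak equivalence followed by a fibration, and
  replace $x'$ by the middle object. Then $v$ is an acyclic fibration, and (L3)
  lifts $q$.

  Now let $(a,b)\in\Pb$ and let $x\to a$ be a map of $\A$. Factor it as a weak
  equivalence $x\to x'$ followed by a fibration $x'\fto a$, and lift the
  fibration $ux'\fto Pb$ to $b'\fto b$. The map $(x',b')\to(a,b)$ verifies (A2)
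  for $\Pb\to\A$. Condition (A1) holds because $u$ preserves weak equivalences
  and $P$ reflects them.
\end{proof}

\begin{thm}\label{thm:main}
  The category $\Trb$ of small tribes, with its weak equivalences and the
  fibrations of definition~\ref{defn:fib}, is a fibration category.
\end{thm}
\begin{proof}
  Fibrations of tribes compose and include the isomorphisms. The one-point
  category is a terminal tribe. For the homomorphism from a tribe to it,
  (L1)--(L6) only ask for factorizations, fillers and lifts through acyclic
  fibrations, all of which exist. Lemmas~\ref{lem:pullback}
  and~\ref{lem:acyclic} give the axioms on pullbacks, and
  theorem~\ref{thm:fact} gives the factorizations. Weak equivalences satisfy
  2-out-of-6 because equivalences of categories do.
\end{proof}

\section{The Tribe Generated by a Fibration Category}
\label{sec:free}

For $\T$ terminal, theorem~\ref{thm:fact} gives a weak equivalence from $\Cc$ to
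a tribe, but not one that is natural in $\Cc$. To get a natural one we adjoin the
structure of a tribe freely, and use the theorem to see that this does not change
the homotopy theory.

\begin{defn}
  A \defterm{marked category} is a small category in which some maps are marked
  as fibrations, some as anodyne and some as acyclic, some objects are marked as
  terminal, and some commutative squares are marked as cartesian. Morphisms of
  marked categories are the functors that preserve the marks.
\end{defn}

Marked categories are the models of a finite limit theory, so they form a locally
presentable category. A tribe $\T$ gives a marked category $\T^\natural$, by
marking its fibrations, anodyne maps, acyclic fibrations, terminal objects and
pullback squares of fibrations. A fibration category $\Cc$ gives $\Cc^\flat$ in
the same way, except that no map is marked anodyne. The morphisms
$\Cc^\flat\to\T^\natural$ are the exact functors, and the morphisms
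$\T'^\natural\to\T^\natural$ are the homomorphisms.

In the following list the five words refer to the marks. Each single assertion is
a \defterm{rule}, that is, a morphism from the marked category presented by its
hypotheses to the one presented by its hypotheses and its conclusion.
\begin{enumerate}
\item There is a terminal object. Every object has a map to each terminal object,
  any two such maps are equal, and they are fibrations.
\item Isomorphisms, acyclic maps and composites of fibrations are fibrations.
  Retracts of anodyne maps are anodyne.
\item A fibration $p$ and a map $f$ with the same target extend to a cartesian
  square. Every cone factors through a cartesian square, and any two such
  factorizations are equal. In a cartesian square the side opposite $p$ is a
  fibration, and the side opposite $f$ is anodyne if $f$ is.
\item Every map is an anodyne map followed by a fibration. Every square from an
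  anodyne map to a fibration has a filler.
\item Every acyclic map has a section.
\item Let $p$ be acyclic, and let $\pi_1,\pi_2$ be the projections of a cartesian
  square on $(p,p)$. If $i$ is anodyne, $q$ is a fibration and
  $\pi_1qi=\pi_2qi=\id$, then $q$ is acyclic.
\end{enumerate}

\begin{lem}\label{lem:rules}
  \begin{enumerate}
  \item A marked category $X$ satisfying the rules is a tribe, with the marked
    fibrations as its fibrations, and the identity functor is a morphism
    $X\to X^\natural$. A morphism between two such marked categories is a
    homomorphism.
  \item If $\E\to\D$ is a fibration of tribes, then $\E^\natural\to\D^\natural$
    has the right lifting property against the rules.
  \end{enumerate}
\end{lem}
\begin{proof}
  By the first four groups of rules and lemma~\ref{lem:basic}(1), $X$ is a tribe
  whose anodyne maps are the marked ones. Its marked objects and squares are
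  limits, and every terminal object or pullback of a fibration is isomorphic to a
  marked one. This gives the statement on morphisms.

  It remains to see that a map $p$ marked acyclic is a weak equivalence. Let $s$
  be a section of $p$, and factor the diagonal of $p$ as $qi$, as in the last
  rule. In $\Ho X$ the map $i$ is invertible and $q$ has a section, so
  $\pi_1=\pi_2$ there. Composing with $(sp,\id)$ shows that $sp$ is homotopic to
  the identity.

  For (2), all rules hold in $\E^\natural$ and $\D^\natural$, the last one by
  2-out-of-3. This settles the rules that add only a mark, an equation or a
  uniquely determined map. The rules that add a terminal object or a cartesian
  square lift by (L1). Factorizations, fillers and sections lift by (L4), (L5)
  and (L6).
\end{proof}

\begin{thm}\label{thm:inverse}
  There are a functor $S\from\FibCat\to\Trb$ and a natural exact weak equivalence
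  $\Cc\to S\Cc$. For tribes $\T$ there is a natural zigzag
  \[
    \T\longrightarrow S'\T\longleftarrow S\T
  \]
  of weak equivalences in $\Trb$. Thus $S$ is a homotopy inverse of the forgetful
  functor $\Trb\to\FibCat$.
\end{thm}
\begin{proof}
  The small object argument for the rules gives, functorially in $\Cc$, a
  relative cell complex $\iota\from\Cc^\flat\to S\Cc$ whose target satisfies the
  rules. By lemma~\ref{lem:rules}(1), $S$ is a functor to $\Trb$ and $\iota$ is
  exact.

  Factor $\iota$ as $Pj$ by theorem~\ref{thm:fact}, with $P\from\B\to S\Cc$ a
  fibration of tribes. By lemma~\ref{lem:rules}(2), the square
  \[
    \begin{array}{ccc}
      \Cc^\flat&\xrightarrow{\ j\ }&\B^\natural\\[2pt]
      {\scriptstyle\iota}\downarrow\ \ &&\ \ \downarrow{\scriptstyle P}\\[2pt]
      S\Cc&\longrightarrow&(S\Cc)^\natural
    \end{array}
  \]
  has a filler. It is a homomorphism $r$ with $r\iota=j$ and $Pr=\id$. So
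  $\Ho\iota$ is a retract of the equivalence $\Ho j$, and $\iota$ is a weak
  equivalence.

  For a tribe $\T$, let $\T^\natural\to S'\T$ be given by the same small object
  argument. It is a homomorphism, so the functor $j$ in its factorization is one
  too, and the same proof shows that it is a weak equivalence. The identity
  functor $\T^\flat\to\T^\natural$ induces a natural homomorphism $S\T\to S'\T$
  under $\T$, which is a weak equivalence by 2-out-of-3.
\end{proof}

\appendix
\section{Meta-Fibrations}

Joyal's meta-fibrations, as recalled in \citet[\S4]{ks}, are the homomorphisms
that satisfy (L1), (L4) and (L5) and lift sections of acyclic fibrations. Every
fibration of tribes is one, so theorem~\ref{thm:fact} provides factorizations for
this class too. A different axiom fails.

\begin{lem}
  Meta-fibrations that are weak equivalences are not stable under pullback. Hence
  the meta-fibrations do not make $\Trb$ a fibration category.
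\end{lem}
\begin{proof}
  Let $\T$ be the category of the sets $\{1,\ldots,n\}$ with $n\geq1$, with a new
  terminal object $\top$ adjoined. Let the fibrations be the surjections and the
  maps to $\top$. A map of sets $A\to B$ factors through $A\sqcup B$, and by
  lemma~\ref{lem:basic}(1) $\T$ is a tribe whose anodyne maps are the injections
  and $\id_\top$. Any two parallel maps are homotopic, so $\Ho\T$ is equivalent
  to the ordered set with two elements.

  Let $\E\subset\T$ be the full subcategory that omits $\{1\}$. A set with an
  injection from, or a surjection onto, a set in $\E$ is again in $\E$. So $\E$
  is a tribe, and its inclusion is a homomorphism satisfying (L1) and (L4). The
  inclusion is full, so it lifts fillers and sections. It is therefore a
  meta-fibration, and it is a weak equivalence.

  The full subcategory $\A$ on $\{1\}$ and $\top$ is also a tribe, included by a
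  homomorphism. The pullback $\A\times_\T\E$ consists of $\top$ alone, and its
  inclusion into $\A$ is not a weak equivalence.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ad\'amek and Rosick\'y(1994)]{ar}
J.~Ad\'amek and J.~Rosick\'y.
\emph{Locally Presentable and Accessible Categories}.
Cambridge University Press, 1994.

\bibitem[Barnea et~al.(2017)]{bhh}
I.~Barnea, Y.~Harpaz and G.~Horel.
Pro-categories in homotopy theory.
\emph{Algebr. Geom. Topol.} 17:567--643, 2017.

\bibitem[Barnea and Schlank(2016)]{bs}
I.~Barnea and T.~M. Schlank.
A projective model structure on pro-simplicial sheaves, and the relative \'etale
homotopy type.
\emph{Adv. Math.} 291:784--858, 2016.

\bibitem[Bocquet(2023)]{bocquet}
R.~Bocquet.
Strict Rezk completions of models of HoTT and homotopy canonicity.
arXiv:2311.15849, 2023.

\bibitem[Brown(1973)]{brown}
K.~S. Brown.
Abstract homotopy theory and generalized sheaf cohomology.
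\emph{Trans. Amer. Math. Soc.} 186:419--458, 1973.

\bibitem[Cherradi(2026a)]{cherradi-a}
E.~M. Cherradi.
A notion of semi-cubical tribe.
arXiv:2602.21083, 2026.

\bibitem[Cherradi(2026b)]{cherradi-b}
E.~M. Cherradi.
Flat functors in the context of fibration categories.
arXiv:2602.17347, 2026.

\bibitem[Cisinski(2010a)]{cisinski-d}
D.-C. Cisinski.
Cat\'egories d\'erivables.
\emph{Bull. Soc. Math. France} 138:317--393, 2010.

\bibitem[Cisinski(2010b)]{cisinski-k}
D.-C. Cisinski.
Invariance de la $K$-th\'eorie par \'equivalences d\'eriv\'ees.
\emph{J. K-Theory} 6:505--546, 2010.

\bibitem[Dugger(2001)]{dugger}
D.~Dugger.
Universal homotopy theories.
\emph{Adv. Math.} 164:144--176, 2001.

\bibitem[Heller(1988)]{heller}
A.~Heller.
Homotopy theories.
\emph{Mem. Amer. Math. Soc.} 71(383), 1988.

\bibitem[Joyal(2017)]{joyal}
A.~Joyal.
Notes on clans and tribes.
arXiv:1710.10238, 2017.

\bibitem[Kapulkin and Szumi{\l}o(2019)]{ks}
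K.~Kapulkin and K.~Szumi{\l}o.
Internal languages of finitely complete $(\infty,1)$-categories.
\emph{Selecta Math.} 25, 2019. arXiv:1709.09519.

\bibitem[Lurie(2009)]{lurie}
J.~Lurie.
\emph{Higher Topos Theory}.
Princeton University Press, 2009.

\bibitem[R\u{a}dulescu-Banu(2006)]{rb}
A.~R\u{a}dulescu-Banu.
Cofibrations in homotopy theory.
arXiv:math/0610009, 2006.

\bibitem[Shulman(2015)]{shulman15}
M.~Shulman.
Univalence for inverse diagrams and homotopy canonicity.
\emph{Math. Structures Comput. Sci.} 25:1203--1277, 2015.

\bibitem[Shulman(2019)]{shulman19}
M.~Shulman.
All $(\infty,1)$-toposes have strict univalent universes.
arXiv:1904.07004, 2019.

\bibitem[Szumi{\l}o(2016)]{szumilo}
K.~Szumi{\l}o.
Homotopy theory of cofibration categories.
\emph{Homology Homotopy Appl.} 18(2):345--357, 2016.

\end{thebibliography}
\end{document}
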